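\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\title{Optimal Lipschitz bijections to random boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\dic}{Dictator}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\begin{document}
\maketitle

\begin{abstract}
Johnston and Scott proved that a uniformly random balanced boolean function is, with high probability, the image of $\dic$ under a bijection of $\{0,1\}^n$ which moves every point a bounded distance, and is therefore $O(1)$-bi-Lipschitz. We determine the optimal constants.
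(1) With high probability there is such a bijection which is $3$-bi-Lipschitz and moves every point a distance at most $2$.
(2) With high probability there is no $2$-Lipschitz bijection in either direction, and the probability that distance $1$ suffices tends to $e^{-1/2}$.
(3) The optimal bi-Lipschitz constant between two independent random balanced functions is also $3$, which solves a problem of Johnston and Scott.
(4) For random balanced $k$-colourings the optimal constant is bounded if and only if $k=n^{O(1)}$, in which case it is $2\log k/\log n+O(1)$.
\end{abstract}

\section{Introduction}

Let $f$ and $g$ be functions on $\{0,1\}^n$. A \emph{mapping from $f$ to $g$} is a bijection $\phi$ of $\{0,1\}^n$ with $g\circ\phi=f$. It is \emph{$C$-Lipschitz} if it multiplies Hamming distances by at most $C$, and \emph{$C$-bi-Lipschitz} if its inverse does too. It is enough to check this on edges, so the least such $C$ is an integer. The \emph{displacement} of $\phi$ is $\max_x\dist(x,\phi(x))$. By the triangle inequality, a bijection with displacement at most $r$ is $(2r+1)$-bi-Lipschitz.

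A boolean function is \emph{balanced} if it takes the values $0$ and $1$ equally often. The simplest example is $\dic(x)=x_1$, and our subject is how little the cube must be deformed to turn this function into a typical one.

\subsection{Bijections from $\dic$ to a random function}

Let $f$ be a uniformly random balanced function. Rao and Shinkar \cite{RS}, using a construction of H{\aa}stad, Leighton and Newman \cite{HLN}, showed that with high probability some mapping from $\dic$ to $f$ moves all but an $O(1/n)$ proportion of the points a distance at most $2$. They asked whether there is an $O(1)$-bi-Lipschitz mapping. Johnston and Scott \cite[Theorem 4]{JS} showed that there is, by constructing a mapping of bounded displacement. Their argument, which was not optimised, gives displacement $337$ and bi-Lipschitz constant $675$. We know of no later improvement. Our main result gives the best possible values, and attains both with one mapping.

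\begin{theorem}\label{thm:dic}
Let $f:\{0,1\}^n\to\{0,1\}$ be a uniformly random balanced function.
\begin{enumerate}[label=(\roman*)]
\item With high probability there is a $3$-bi-Lipschitz mapping from $\dic$ to $f$ with displacement at most $2$.
\item With high probability there is no $2$-Lipschitz mapping from $\dic$ to $f$, and none from $f$ to $\dic$.
\item The probability that there is a mapping from $\dic$ to $f$ with displacement at most $1$ tends to $e^{-1/2}$.
\end{enumerate}
\end{theorem}

\subsection{Bijections between two random functions}

By composing two of their mappings, Johnston and Scott obtained an $O(1)$-bi-Lipschitz mapping between two random functions. They posed the following problem, and suggested that the answer might be $2$ or $3$.

\begin{question}[Problem 2 in \cite{JS}]
What is the least $C$ for which two independent uniformly random balanced functions are, with high probability, related by a $C$-bi-Lipschitz mapping?
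\end{question}

The answer is $3$.

\begin{theorem}\label{thm:two}
Let $f,g:\{0,1\}^n\to\{0,1\}$ be independent uniformly random balanced functions.
\begin{enumerate}[label=(\roman*)]
\item With high probability there is a $3$-bi-Lipschitz mapping from $f$ to $g$ with displacement at most $2$.
\item With high probability there is no $2$-Lipschitz mapping from $f$ to $g$.
\item The probability that there is a mapping from $f$ to $g$ with displacement at most $1$ tends to $e^{-1}$.
\end{enumerate}
\end{theorem}

The \emph{dissimilarity} of two functions is defined in \cite{JS} as the least product of the Lipschitz constants of a mapping between them and of its inverse. In both theorems it is exactly $9$ with high probability.

For related work on average rather than maximum transportation distance in the cube, see \cite{BS,Feng}. The distortion between two random subsets of an interval is studied in \cite{BBTZ}.

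\subsection{Bijections between random colourings}

A colouring $f:\{0,1\}^n\to[k]$, where $2\le k\le 2^n$, is \emph{balanced} if $|f^{-1}(1)|\le\dots\le|f^{-1}(k)|\le|f^{-1}(1)|+1$.

\begin{question}[Problem 4 in \cite{JS}]
For which $k=k(n)$ are two independent uniformly random balanced $k$-colourings related, with high probability, by an $O(1)$-bi-Lipschitz mapping, and with what constant?
\end{question}

We prove the following upper and lower bounds.

\begin{theorem}\label{thm:upper}
For every integer $r\ge2$ there is a constant $K_r$ with the following property. Let $m_1,\dots,m_k\ge K_r2^n/n^{r-1}$ be integers with sum $2^n$, and let $f,g$ be independent uniformly random colourings in which colour $i$ is used $m_i$ times. Then with high probability there is a mapping from $f$ to $g$ with displacement at most $r$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Fix an integer $r\ge1$ and $c>0$, and let $k\ge\max\{2,cn^{r-1}\}$. Let $f$ be any balanced $k$-colouring and let $g$ be a uniformly random one. The probability that there is a $2r$-Lipschitz mapping from $f$ to $g$ is $\exp(-\Omega(2^n))$.
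\end{theorem}

Together these give the next corollary at once. It settles the first part of the question, and the second up to an additive constant.

\begin{corollary}\label{cor}
Let $f,g$ be independent uniformly random balanced $k$-colourings, and let $C(f,g)$ be the least bi-Lipschitz constant of a mapping from $f$ to $g$.
\begin{enumerate}[label=(\roman*)]
\item Some constant bounds $C(f,g)$ with high probability if and only if $k=n^{O(1)}$.
\item If $r\ge1$ and $n^{r-1}\le k=o(n^r)$, then $2r+1\le C(f,g)\le 2r+3$ with high probability.
\item If $r\ge2$ and $k\sim cn^{r-1}$ with $0<c<1/K_r$, then $C(f,g)=2r+1$ with high probability.
\end{enumerate}
\end{corollary}

With two colours, Theorem \ref{thm:upper} also answers Problem 3 in \cite{JS} for random sets of any density between $n^{-O(1)}$ and $1/2$. For sets of size $\Theta(2^n/n)$, the case singled out there, it gives a $7$-bi-Lipschitz bijection.

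The lower bounds on Lipschitz constants are proved in Section \ref{sec:lower}. Section \ref{sec:criterion} gives a criterion for two sets to have a matching of small displacement. We use it in Section \ref{sec:dic} to complete the proofs of Theorems \ref{thm:dic} and \ref{thm:two}, and in Section \ref{sec:col} to prove Theorem \ref{thm:upper}.

\section{Bijections with small Lipschitz constant}\label{sec:lower}

Throughout the paper $Q=\{0,1\}^n$, $N=2^n$ and $n$ is sufficiently large. Addition in $Q$ is modulo $2$. We write $\Gamma_r(x)$ and $S_r(x)$ for the ball and the sphere of radius $r$ about $x$. We use without further comment that a uniformly random balanced boolean function takes prescribed values at $t=O(n)$ given points with probability $(1+o(1))2^{-t}$. We also need the bounded differences inequality \cite{McD}.

\begin{lemma}\label{lem:mcd}
Let $Z$ be a function of independent random variables which changes by at most $c_i$ when the $i$th variable is changed. For $t>0$, each of the events $Z\ge\E Z+t$ and $Z\le\E Z-t$ has probability at most $\exp(-2t^2/\sum_ic_i^2)$.
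\end{lemma}

There are too many Lipschitz bijections for a direct union bound. In the spirit of Sapozhenko's method \cite{Sap}, we record only the values on a sparse set.

\begin{lemma}\label{lem:count}
Fix $C$, and let $W\subseteq Q$ have size at most $2N/\sqrt n$. The $C$-Lipschitz bijections of $Q$ have $e^{o(N)}$ distinct restrictions to $W$, uniformly in $W$.
\end{lemma}
\begin{proof}
Let $W_0$ be a maximal set of points at pairwise distance at least $5$. The balls of radius $2$ about its points are disjoint, so $|W_0|=O(N/n^2)$ and there are $N^{|W_0|}=e^{o(N)}$ possible restrictions to $W_0$. Every point is within distance $4$ of $W_0$, so there are then $n^{O(1)}$ choices for the image of each point of $W$.
\end{proof}

The idea behind Theorem \ref{thm:lower} is the following. If $\phi(x)$ is within $2r$ of two known points which are more than $2r$ apart, then it lies in a known list of $O(n^{r-1})$ points. Such a list often contains no point of the right colour. So if most pairs at distance $t$ have images within $2r$ of each other, the same must be true of most pairs at distance $2t$. Repeated doubling contradicts injectivity.

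\begin{proof}[Proof of Theorem \ref{thm:lower}]
When the points are coloured independently and uniformly, the balanced vector of class sizes is a most likely one. There are at most $\min\{(N+1)^k,4^N\}$ possible vectors. In particular, there are at least $(k/4)^N$ balanced colourings. There are at most $N(n+1)^{2rN}$ bijections which are $2r$-Lipschitz, and each determines $g=f\circ\phi^{-1}$, so we are done if $k>n^{2r+1}$. Otherwise $(N+1)^k=e^{o(N)}$, so it suffices to prove the theorem when the values of $g$ are independent and uniform. We now assume this.

Call a pair $\{y,z\}$ \emph{long} for $\phi$ if $\dist(\phi(y),\phi(z))>2r$. Let $q_t(\phi)$ be the proportion of long pairs among the pairs at distance $t$.

\begin{claim}\label{claim:double}
For every $t\ge1$ and $\delta>0$ there is $\eps=\eps(t,\delta)>0$ such that, with probability $1-e^{-\Omega(N)}$, no $2r$-Lipschitz mapping $\phi$ from $f$ to $g$ has both $q_t(\phi)\le\eps$ and $q_{2t}(\phi)>\delta$.
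\end{claim}
\begin{proof}
A \emph{sample} consists of a set $W$ of size $\lceil N/\sqrt n\rceil$ together with two distinct points $y_x,z_x\in W\cap S_t(x)$ for every $x$ for which this is possible. Given a sample and $\phi$, let $T$ be the set of $x$ for which $\{y_x,z_x\}$ is defined and long. For $x\in T$ put
\[L(x)=\Gamma_{2r}(\phi(y_x))\cap\Gamma_{2r}(\phi(z_x)).\]
Suppose that the two centres are at distance $\ell\ge 2r+1$. If a point of $L(x)$ differs from them in $s$ of the coordinates where they agree, then $2s+\ell\le4r$. So $\ell\le4r$ and $s\le r-1$, and hence $|L(x)|\le2^{4r}|\Gamma_{r-1}(0)|\le Mk$ for some $M=M(r,c)$. Set $\gamma=4^{-M}$ and $\eps=\gamma\delta/8$. Let $J$ be the number of $x\in T$ with $\phi(x)\notin L(x)$, and say that the sample \emph{catches} $\phi$ if
\[\gamma|T|-J\ge\gamma\delta N/4.\]

First fix the sample. The set $T$ and the lists depend only on $\phi|_W$, so by Lemma \ref{lem:count} there are $e^{o(N)}$ possibilities for them. Fix one, and let $Z$ be the largest number of points $x\in T$ which can be assigned distinct points $u_x\in L(x)$ with $g(u_x)=f(x)$. The list $L(x)$ misses the colour $f(x)$ with probability at least $(1-1/k)^{Mk}\ge\gamma$, so $\E Z\le(1-\gamma)|T|$. A caught mapping with these lists would give
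\[Z\ge|T|-J\ge\E Z+\gamma\delta N/4.\]
Changing one value of $g$ changes $Z$ by at most $1$, so this has probability at most $\exp(-\gamma^2\delta^2N/8)$ by Lemma \ref{lem:mcd}. Thus a fixed sample catches some $2r$-Lipschitz mapping from $f$ to $g$ with probability $e^{-\Omega(N)}$.

Now instead fix $\phi$ with $q_t(\phi)\le\eps$ and $q_{2t}(\phi)>\delta$. Choose $W$ uniformly at random, and then each pair $(y_x,z_x)$ uniformly. This pair is defined with probability $1-o(1)$, and is then by symmetry a uniform pair of distinct points of $S_t(x)$. Such a pair is at distance $2t$ with probability $1-o(1)$. Averaging over $x$ gives $\E|T|\ge(\delta-o(1))N$ and $\E J\le2\eps N$. So $\gamma|T|-J$ has mean at least $\gamma\delta N/2$. As it never exceeds $\gamma N$, the random sample catches $\phi$ with probability at least $\delta/4$.

Choosing the sample independently of $g$, we conclude that a mapping as in the claim exists with probability at most $(4/\delta)e^{-\Omega(N)}$.
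\end{proof}

Choose $s$ with $2^s>2r$. Put $\delta_s=1/2$ and $\delta_i=\eps(2^i,\delta_{i+1})$ for $i=s-1,\dots,0$. Every $2r$-Lipschitz mapping has $q_1=0\le\delta_0$. By $s$ applications of Claim \ref{claim:double}, with probability $1-e^{-\Omega(N)}$ every $2r$-Lipschitz mapping from $f$ to $g$ has $q_{2^s}\le1/2$. But every bijection has $q_{2^s}\ge1-|\Gamma_{2r}(0)|/|S_{2^s}(0)|=1-o(1)$, so on this event there is no such mapping.
\end{proof}

The case $r=1$, $k=2$ gives Theorem \ref{thm:two}(ii) and the first half of Theorem \ref{thm:dic}(ii). The second half needs a separate argument, because the target is not random.

\begin{proof}[Proof of the second half of Theorem \ref{thm:dic}(ii)]
Choose $s$ with $\sqrt n/2<2^s\le\sqrt n$, and a linear map $\mathbb F_2^n\to\mathbb F_2^s$ which takes each value on at least $\lfloor\sqrt n\rfloor$ of the basis vectors $e_i$. Its kernel $W$ has size at most $2N/\sqrt n$, and every point has at least $\lfloor\sqrt n\rfloor$ neighbours in $W$. Let $U$ be the set of points which, for some $b\in\{0,1\}$, have fewer than three neighbours in $W\cap f^{-1}(b)$. Each point lies in $U$ with probability $O(n2^{-\sqrt n})$, so $|U|\le N/n^2$ with high probability.

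We count the functions $f$ with $|U|\le N/n^2$ which have a $2$-Lipschitz mapping $\phi$ to $\dic$. Write $\phi=(f,\psi)$, where $\psi:Q\to\{0,1\}^{n-1}$. There are $e^{o(N)}$ choices for $\phi|_W$, which determines $U$, and then $N^{|U|}=e^{o(N)}$ choices for $\phi|_U$. Suppose that $x\notin U$ and $f(x)=b$, and take the first three neighbours $y\in W$ of $x$ with $f(y)=1-b$. The three points $\psi(y)$ are distinct and within distance $1$ of $\psi(x)$, so $\psi(x)$ is their coordinatewise majority.

Thus every $\phi(x)$ has at most two possible values, one for each $b$. Br\`egman's theorem \cite{Bre} says that if $x$ has $d_x$ allowed images, then there are at most $\prod_x(d_x!)^{1/d_x}$ allowed bijections. Here this is at most $2^{N/2}$. Since $\phi$ determines $f$, we have counted at most $2^{N/2+o(N)}$ of the $2^{N-o(N)}$ balanced functions.
\end{proof}

\section{Bijections with small displacement}\label{sec:criterion}

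Fix $r\ge1$, and write $\Gamma(x)=\Gamma_r(x)$ and $D=|\Gamma(x)|$. For $A,B\subseteq Q$, let $G(A,B)$ be the bipartite graph between disjoint copies of $A$ and $B$ in which $x\in A$ is joined to $y\in B$ when $\dist(x,y)\le r$. We want a perfect matching in this graph. As in the minimax matching theorem of Leighton and Shor \cite{LS}, we verify Hall's condition by bounding a discrepancy in terms of a boundary. The discrepancy is first smoothed by a bounded number of steps of a random walk, after which a crude isoperimetric inequality is enough.

For $F:Q\to\mathbb R$, define
\[PF(x)=\frac1D\sum_{y\in\Gamma(x)}F(y),\qquad \|\nabla F\|=\frac1D\sum_{x\in Q}\sum_{y\in\Gamma(x)}|F(y)-PF(x)|.\]
The operator $P$ is symmetric, and $P^j(x,y)$ denotes an entry of its $j$th power. Inner products and $\|\cdot\|_1$ use counting measure. The triangle inequality gives $\|F-P^2F\|_1\le\|\nabla F\|$ and $\sum_x|F(x+e_i)-F(x)|\le D\|\nabla F\|$ for each $i$. If $\bar F$ is the mean of $F$, it follows that
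\begin{equation}\label{eq:poincare}
\|F-P^{14}F\|_1\le7\|\nabla F\|,\qquad\|F-\bar F\|_1\le nD\|\nabla F\|.
\end{equation}

Let $d_A(y)=|A\cap\Gamma(y)|$. If each $y\in B$ shares one unit equally among its neighbours in $A$, then the surplus at $x\in A$ is
\[\zeta(x)=\zeta_{A,B}(x)=\sum_{y\in B\cap\Gamma(x)}\frac1{d_A(y)}-1.\]
We set $\zeta(x)=0$ for $x\notin A$. For $X\subseteq A$, we measure the boundary of $X$ by
\[\beta(X)=\sum_{y\in B}\theta_X(y)(1-\theta_X(y)),\qquad\text{where }\theta_X(y)=\frac{|X\cap\Gamma(y)|}{d_A(y)}.\]

\begin{lemma}\label{lem:criterion}
Let $K\ge1$, $\eps=1/(30K)$, $D\ge4K$ and $1/D\le p\le1$. Suppose that $|A|=|B|$, that $d_A>0$ on $B$, and that
\begin{enumerate}[label=(\alph*)]
\item $|\zeta|\le\eps$ and $|P\zeta|\le2\eps p$ everywhere;
\item $|P^{15}\zeta|\le2D^{-4}$ everywhere;
\item for every $X\subseteq A$ there is $F:Q\to\mathbb R$ with
\[\sum_{x\in A}|\one_X(x)-PF(x)|+p\|\nabla F\|\le K\beta(X).\]
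\end{enumerate}
Then $G(A,B)$ has a perfect matching.
\end{lemma}
\begin{proof}
Let $X\subseteq A$ have neighbourhood $Y\subseteq B$. As $\theta+\theta(1-\theta)\le1$ and $\theta_X$ vanishes on $B\setminus Y$,
\[|Y|\ge\sum_{y\in B}\theta_X(y)+\beta(X)=|X|+\langle\zeta,\one_X\rangle+\beta(X).\]
Take $F$ from (c). Since $\sum_x\zeta(x)=|B|-|A|=0$, we have
\[\langle\zeta,\one_X\rangle=\langle\zeta,\one_X-PF\rangle+\langle P\zeta,F-P^{14}F\rangle+\langle P^{15}\zeta,F-\bar F\rangle.\]
By (a), (b), (c) and \eqref{eq:poincare}, the absolute value of this is at most
\[\left(\eps+14\eps+\frac{2n}{pD^3}\right)K\beta(X)\le\left(15\eps+\frac2D\right)K\beta(X)\le\beta(X).\]
Hence $|Y|\ge|X|$, and Hall's theorem applies.
\end{proof}

To check (b) we use hypercontractivity \cite[Theorem 9.21]{OD}: a polynomial $h$ of degree at most $r$ in independent uniform signs satisfies $(\E|h|^s)^{1/s}\le(s-1)^{r/2}(\E h^2)^{1/2}$ for $s\ge2$. The eigenvalue of $P$ on the character $x\mapsto(-1)^{x\cdot z}$ is
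\[\lambda(z)=\frac1D\sum_{y\in\Gamma(0)}(-1)^{y\cdot z}.\]
For uniform $z\in Q$ this is such a polynomial, with $\E\lambda^2=1/D$. So for fixed $j$,
\begin{equation}\label{eq:return}
\sum_uP^j(v,u)^2=P^{2j}(v,v)=\E\lambda^{2j}=O(D^{-j}).
\end{equation}
A \emph{$p$-random} set contains each point independently with probability $p$.

\begin{lemma}\label{lem:smooth}
Adding a point $u$ to one of $A,B$, or removing it, changes $P^{15}\zeta(v)$ by at most $D^3P^{17}(v,u)=O(D^{-11/2})$. If $A,B$ are independent $p$-random sets and $pD\ge n/2$, then with probability $1-e^{-\Omega(n^3)}$ we have $|P^{15}\zeta|\le D^{-4}$ everywhere.
\end{lemma}
\begin{proof}
The function $\zeta$ takes values in $[-1,D-1]$, and changes only at points $x\in\Gamma_{2r}(u)$. These satisfy $P^2(x,u)\ge D^{-2}$, which gives the first statement. By \eqref{eq:return}, the squares of these bounds have sum $O(D^{-11})$.

We always have $\sum_x\zeta(x)=|\{y\in B:d_A(y)>0\}|-|A|$. By translation invariance, $\E P^{15}\zeta(v)=-p(1-p)^D$, which has absolute value at most $e^{-n/2}$. By Lemma \ref{lem:mcd}, a deviation of $D^{-4}/2$ from the mean has probability $e^{-\Omega(D^3)}$. Now take a union bound over $v$.
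\end{proof}

\section{Bijections to a random boolean function}\label{sec:dic}

In this section $r=1$ and $D=n+1$. Bollob\'as \cite{Bol} showed that isolated vertices are the only likely obstruction to a perfect matching when the edges of the cube are sampled at random. We need a statement of this kind for sampled vertices.

\begin{lemma}\label{lem:matching}
Choose a pair $(A,B)$ of subsets of $Q$ uniformly at random, either subject to $|A|=|B|$ or subject to $|A|=|B|=N/2$. With probability at least $1-2^{-n+o(n)}$, the graph $G(A,B)$ has an isolated vertex or a perfect matching.
\end{lemma}

We will match the vertices of unusual degree greedily and apply Lemma \ref{lem:criterion} to what is left. Condition (c) comes from a comparison using paths, as in \cite{DSC}. Short detours through unused directions were used for the percolated cube in \cite{AB}.

\begin{proof}
Take two copies of $Q$, containing $A$ and $B$ respectively. Append a bit to each point so that the first copy has even weight and the second has odd weight. This identifies $G(Q,Q)$ with the $D$-dimensional cube $H$, and $P$ with a step of the simple random walk on $H$. The graph $G(A,B)$ is the subgraph induced by $R=A\cup B$. In this proof, distances and directions refer to $H$.

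Let $K\ge 1$ be the absolute constant from Claim \ref{claim:extend} below, which does not depend on the parameters we now choose. Put $\eps=1/(30K)$, $\eta=\eps/10$ and $L=\lceil5/\eta^2\rceil$. A vertex of $H$ is \emph{atypical} if its number of neighbours in $R$ differs from $D/2$ by more than $\eta D$. It is \emph{poor} if this number is at most $L$. The \emph{geodesic} from $x$ to $x'$ changes the coordinates in which they differ in increasing order.

\begin{claim}\label{claim:props}
With probability at least $1-2^{-n+o(n)}$ the following all hold.
\begin{enumerate}[label=(P\arabic*)]
\item $|P^{15}\zeta|\le D^{-4}$ and $P^3\one_A\ge2/5$ everywhere.
\item Let $\dist(x,x')\le8$, and let $I,J$ be disjoint sets, each consisting of at least $D/10$ coordinates in which $x$ and $x'$ agree. Then for at least $2^{-17}D^2$ pairs $(i,j)\in I\times J$, the translate by $e_i+e_j$ of the geodesic from $x$ to $x'$ lies in $R$.
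\item Every ball of radius $20$ contains at most $L$ atypical vertices.
\item No two poor vertices are within distance $2$.
\end{enumerate}
\end{claim}
\begin{proof}
Both models are obtained from a $1/2$-random set $R$ by conditioning on an event of probability at least $(N+1)^{-2}$. So for (P1)--(P3) it suffices to bound the failure probability by $2^{-6n}$ when $R$ is $1/2$-random.

Property (P1) follows from Lemma \ref{lem:smooth}, and from Lemma \ref{lem:mcd} with \eqref{eq:return} for $j=3$. In (P2) there are at least $D^2/100$ translates. They are disjoint, and each lies in $R$ with probability at least $2^{-9}$. Hence each of the $2^{O(D)}$ choices of $x,x',I,J$ fails with probability $e^{-\Omega(D^2)}$.

For (P3), fix $L+1$ vertices. Two vertices have at most two common neighbours, so each of ours has at least $D-2L$ private neighbours. If it is atypical, the number of these in $R$ deviates from its mean by at least $\eta D-L$. These deviations are independent, and each has probability at most $e^{-\eta^2D}$. So (P3) fails with probability at most $2^DD^{O(L)}e^{-5D}\le2^{-6n}$.

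For (P4) we work directly in the conditioned models, where any given pattern on $t=O(n)$ vertices has probability $(1+o(1))2^{-t}$. Two vertices have at least $2D-2$ neighbours between them, so both are poor with probability at most $D^{O(L)}4^{-D}$. There are $O(D^22^D)$ pairs to consider.
\end{proof}

Assume (P1)--(P4), and that $G(A,B)$ has no isolated vertex. Match each poor vertex of $R$ to any neighbour in $R$. These edges are disjoint by (P4). Then match the remaining atypical vertices of $R$ one at a time. Such a vertex $v$ has more than $L$ neighbours in $R$. Each neighbour which is already matched lies in a different chosen edge, and that edge contains an atypical vertex within distance $2$ of $v$. So by (P3) some neighbour is free.

Remove all the matched vertices, leaving $R'=A'\cup B'$ with $|A'|=|B'|$. By (P3),
\begin{equation}\label{eq:sparse}
\text{every ball of radius $19$ contains at most $2L$ vertices of $R\setminus R'$.}
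\end{equation}
We apply Lemma \ref{lem:criterion} to $A',B'$ with $p=1/2$. All degrees in $G(A',B')$ lie between $(1/2-2\eta)D$ and $(1/2+2\eta)D$. Hence $|\zeta_{A',B'}|\le8\eta/(1-4\eta)\le\eps$, which gives (a). By \eqref{eq:sparse} and Lemma \ref{lem:smooth}, the removal changes each value of $P^{15}\zeta$ by $O(LD^{-11/2})$, which gives (b). Similarly, \eqref{eq:return} and \eqref{eq:sparse} give $P^3\one_{A'}\ge1/3$ everywhere. It remains to check (c).

\begin{claim}\label{claim:extend}
Condition (c) holds for $A',B'$ with an absolute constant $K$.
\end{claim}
\begin{proof}
All implied constants in this proof are absolute. Let $X\subseteq A'$, and let $\beta=\beta(X)$ be computed in $G(A',B')$. A \emph{crossing} is a path with two edges in $G(A',B')$ from $X$ to $A'\setminus X$. The number of crossings is
\[\sum_{y\in B'}d_{A'}(y)^2\theta_X(y)(1-\theta_X(y))\le D^2\beta.\]

For $\ell\in\{2,4,6,8\}$, let $M_\ell$ be the number of pairs $x\in X$, $x'\in A'\setminus X$ at distance $\ell$. Given such a pair, both vertices have at least $D/3$ neighbours in $R'$. We can therefore choose $I,J$ as in (P2) with $x+e_i\in R'$ for all $i\in I$ and $x'+e_j\in R'$ for all $j\in J$. By (P2) and \eqref{eq:sparse}, at least $2^{-17}D^2-2L\ge2^{-18}D^2$ of the paths
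\[x,\quad x+e_i,\quad x+e_i+e_j,\ \dots,\ x'+e_i+e_j,\quad x'+e_j,\quad x'\]
lie in $R'$, where the middle part is the translated geodesic. Each of them contains a crossing.

The directions along such a path are $i,j,a_1,\dots,a_\ell,i,j$. A crossing, together with its position on the path, determines two of these $\ell+2$ directions. So each crossing lies on $O(D^\ell)$ such paths. Double counting gives $M_\ell=O(D^\ell\beta)$. By symmetry $P^j(x,x')\le\binom D\ell^{-1}$ when $\dist(x,x')=\ell$, and so for $j\in\{4,8\}$,
\[\Sigma_j:=\sum_{x,x'\in A'}P^j(x,x')\,|\one_X(x)-\one_X(x')|=O(\beta).\]

Now let $F=P^3\one_X/P^3\one_{A'}$. Then $F(y)$ is an average of $\one_X$ over $A'$ in which $x$ has weight at most $3P^3(y,x)$. Therefore
\[\sum_{x\in A'}|\one_X(x)-PF(x)|\le3\Sigma_4\]
and
\[\|\nabla F\|\le\sum_{y,y'}P^2(y,y')\,|F(y)-F(y')|\le9\Sigma_8.\qedhere\]
\end{proof}

By Lemma \ref{lem:criterion}, $G(A',B')$ has a perfect matching. Adding the edges chosen earlier gives one in $G(A,B)$.
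\end{proof}

Call $v\in Q$ a \emph{flat point} of $f$ if $f$ is constant on $\Gamma_1(v)$. Flat points are what produce isolated vertices. There are few of them, and we will make them all harmless by first applying an isometry of displacement $1$.

Two distinct balls of radius $1$ share at most two points. Hence, for fixed $s$ and distinct $v^1,\dots,v^s$, a uniformly random balanced function takes a prescribed constant value on each $\Gamma_1(v^j)$ with probability
\begin{equation}\label{eq:flat}
\begin{cases}(1+o(1))(2N)^{-s}&\text{if the $v^j$ are at pairwise distance at least $3$,}\\ O(N^{-s})&\text{in all cases.}\end{cases}
\end{equation}
We call tuples of the first kind \emph{separated}. All but $O(n^2N^{s-1})$ tuples are separated. In particular, the expected number of flat points is $1+o(1)$.

\begin{proof}[Proof of Theorem \ref{thm:dic}(i) and (iii)]
Call a coordinate $i$ \emph{good} if $f(v)=v_i$ for every flat point $v$ of $f$.

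\begin{claim}\label{claim:good}
With high probability the following holds for every $i$. There is a mapping from the function $x\mapsto x_i$ to $f$ with displacement at most $1$ if and only if $i$ is good.
\end{claim}
\begin{proof}
If $\psi$ is such a mapping and $v$ is flat, then $v_i=f(\psi(v))=f(v)$. For the converse it is enough to treat $i=1$ with failure probability $o(1/n)$. Define subsets of $\{0,1\}^{n-1}$ by
\[A=\{y:f(0,y)=0\},\qquad B=\{y:f(1,y)=1\}.\]
The pair $(A,B)$ is uniform subject to $|A|=|B|$. If $y\in A$ is isolated in $G(A,B)$, then $(1,y)$ is a flat point with value $0$. If $y\in B$ is isolated, then $(0,y)$ is a flat point with value $1$. Neither happens if coordinate $1$ is good. Outside the exceptional event of Lemma \ref{lem:matching}, there is then a bijection $\pi:A\to B$ moving each point a distance at most $1$. The required mapping is
\[\psi(1,y)=\begin{cases}(1,\pi(y))&y\in A,\\(0,y)&y\notin A,\end{cases}\qquad
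\psi(0,y)=\begin{cases}(0,\pi^{-1}(y))&y\in B,\\(1,y)&y\notin B.\end{cases}\qedhere\]
\end{proof}

By \eqref{eq:flat}, the $s$th factorial moment of the number of flat points with $f(v)\ne v_1$ tends to $2^{-s}$. This number is therefore asymptotically Poisson with mean $1/2$, and (iii) follows from Claim \ref{claim:good}.

Next we show that some $i\ge2$ is good with high probability. Fix $s\ge1$ and values $b_1,\dots,b_s$. The proportion of tuples $(v^1,\dots,v^s)\in Q^s$ for which no $i\ge2$ satisfies $v^j_i=b_j$ for all $j$ is $(1-2^{-s})^{n-1}$. So by \eqref{eq:flat}, the probability that there are exactly $s$ flat points and no good $i\ge2$ tends to $0$. By Markov's inequality there are more than $m$ flat points with probability at most $2/m$. As $m$ is arbitrary, our assertion follows.

Take a good $i\ge2$, and let $\psi$ be given by Claim \ref{claim:good}. Let $\sigma$ replace $(x_1,x_i)$ by $(1-x_i,x_1)$ and fix the other coordinates. This is an isometry which moves every point a distance exactly $1$. We have $f(\psi(\sigma(x)))=\sigma(x)_i=x_1$, so $\psi\circ\sigma$ is a mapping from $\dic$ to $f$. It has displacement at most $2$, and it is $3$-bi-Lipschitz because $\psi$ is.
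\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}(i) and (iii)]
For $a\in\{0,e_1,\dots,e_n\}$ let $f_a(x)=f(x+a)$. Call $a$ \emph{good} if $f(v+a)=g(v)$ for every flat point $v$ of $g$, and $g(v+a)=f(v)$ for every flat point $v$ of $f$. This says exactly that neither of the graphs $G(f_a^{-1}(b),g^{-1}(b))$, $b\in\{0,1\}$, has an isolated vertex. By Lemma \ref{lem:matching} and a union bound, with high probability the good $a$ are exactly those for which there is a mapping from $f_a$ to $g$ with displacement at most $1$.

Count the flat points of $f$ and of $g$ together, each labelled by its function, so that there are $2N$ candidates. By \eqref{eq:flat} and independence, $s$ distinct candidates are all flat with probability $O(N^{-s})$. If they are separated, they are all flat and all satisfy $f(v)\ne g(v)$ with probability $(1+o(1))(2N)^{-s}$. So the number of obstructions to $0$ being good is asymptotically Poisson with mean $1$, which proves (iii).

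With high probability the flat points of $f$ and $g$ together form a separated tuple. Given that $s$ separated candidates are flat, the condition which they impose on $e_i$ prescribes $s$ further function values, and different $i$ involve disjoint sets of values. The conditional probability that every $i$ fails is $(1+o(1))(1-2^{-s})^n$. As in the previous proof, it follows that with high probability some $e_i$ is good. If $\psi$ is the corresponding mapping from $f_{e_i}$ to $g$, then $x\mapsto\psi(x+e_i)$ is a $3$-bi-Lipschitz mapping from $f$ to $g$ with displacement at most $2$.
\end{proof}

\section{Bijections between random colourings}\label{sec:col}

We return to the notation of Section \ref{sec:criterion}, with $r\ge2$. When the colour classes are sparse, the short paths used in Claim \ref{claim:extend} need not exist. Instead we obtain condition (c) by sampling quadratic forms, as in spectral sparsification \cite{SS}; see \cite{CKL} for related results on sampling the vertices of an expander. The following is the matrix Chernoff bound \cite[Theorem 1.1]{Tropp}, applied on the quotient by the kernel of $q$ in a basis which is orthonormal for $q$.

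\begin{lemma}\label{lem:matrix}
Let $(q_x)_{x\in Q}$ be positive semidefinite quadratic forms on a real vector space of dimension at most $N$. Let $q=\sum_xq_x$, and suppose that $q_x\le\rho q$ for every $x$. If $A$ is $p$-random, then $\sum_{x\in A}q_x\ge pq/2$ with probability at least $1-Ne^{-p/(8\rho)}$.
\end{lemma}

For $F:Q\to\mathbb R$, let $V_x(F)$ be the variance of $F$ at a uniform point of $\Gamma(x)$, and let
\[\en(F)=\sum_xV_x(F)=\langle F,F\rangle-\langle PF,PF\rangle.\]

\begin{lemma}\label{lem:local}
There is $C_r$ such that $V_x(P^iF)\le C_rD^{-i-1}\en(F)$ for all $x$, all $F$ and $i\in\{0,1\}$.
\end{lemma}
\begin{proof}
We may assume that $x=0$ and that $F$ has mean zero. Let $\mu$ be supported on $\Gamma(0)$ with $\langle\mu,\mu\rangle=1$. Then $\hat\mu(z)=\sum_y\mu(y)(-1)^{y\cdot z}$ has degree at most $r$, and $\E\hat\mu^2=1$. For $z\ne0$, two of the terms defining $\lambda(z)$ cancel. Hence $1-\lambda^2\ge1/D$, and so $(1-\lambda^2)^{-1}\le1+D\lambda^2$. Since $\hat F(0)=0$ and $\en(F)=\E[(1-\lambda^2)\hat F^2]$, Cauchy--Schwarz gives
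\[\langle\mu,P^iF\rangle^2=\big(\E[\hat\mu\lambda^i\hat F]\big)^2\le\en(F)\,\E\big[\hat\mu^2(\lambda^{2i}+D\lambda^{2i+2})\big]=O(D^{-i})\,\en(F).\]
The last step uses Cauchy--Schwarz again, with \eqref{eq:return} and the hypercontractive bound $\E\hat\mu^4\le9^r$. Maximising over $\mu$ gives $\sum_{y\in\Gamma(0)}(P^iF(y))^2=O(D^{-i})\en(F)$, and the left side is at least $DV_0(P^iF)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix a colour which is used $m$ times. Let $p=m/N$ and $\Delta=pD$, so that $\Delta\ge K_rn/(2\cdot r!)$. Let $A,B$ be independent $p$-random sets. We show that $G(A,B)$ satisfies conditions (a)--(c) of Lemma \ref{lem:criterion} with $K=40$, except with probability
\[O(Ne^{-\Omega(\Delta)})+e^{-\Omega(n^3)},\]
where the implied constants depend only on $r$. The event $|A|=|B|=m$ has probability at least $(N+1)^{-2}$. So if $K_r$ is large, the classes of this colour under $f$ and $g$ have a perfect matching with probability at least $1-2^{-n}$. There are at most $n^{r-1}$ colours, and their matchings together form the required mapping.

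Let $\eps=1/1200$. By Chernoff's bound we may assume that $d_A(v)$ and $d_B(v)$ lie in $[(1-\eps/3)\Delta,(1+\eps/3)\Delta]$ for all $v\in Q$. Then $|\zeta|\le\eps$ and $|P\zeta|\le\eps d_A/D\le2\eps p$, which is (a). Lemma \ref{lem:smooth} gives (b).

For (c), first reveal $A$. By Lemmas \ref{lem:matrix} and \ref{lem:local} we may assume that $\sum_{x\in A}V_x(F)\ge p\,\en(F)/2$ for all $F$. For $h:A\to\mathbb R$ and $y\in Q$, let $F_h(y)$ be the average of $h$ over $A\cap\Gamma(y)$. Define quadratic forms
\[q_y(h)=\sum_{x\in A\cap\Gamma(y)}(h(x)-F_h(y))^2,\qquad q=\sum_{y\in Q}q_y.\]
Changing the order of summation gives
\begin{equation}\label{eq:q}
\begin{split}
q(h)&=D\sum_{x\in A}\Big((h(x)-PF_h(x))^2+V_x(F_h)\Big)\\
&\ge D\sum_{x\in A}(h(x)-PF_h(x))^2+\frac\Delta2\en(F_h).
\end{split}
\end{equation}
Replacing the average $F_h(y)$ by $P^2F_h(y)$ can only increase the sum defining $q_y(h)$. So by \eqref{eq:q} and Lemma \ref{lem:local},
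\[q_y(h)\le2\sum_{x\in A}(h(x)-PF_h(x))^2+2DV_y(PF_h)\le\Big(2+\frac{4C_r}\Delta\Big)\frac{q(h)}D\le\frac{3q(h)}D.\]
Now reveal $B$. By Lemma \ref{lem:matrix} again, we may assume that $\sum_{y\in B}q_y\ge pq/2$.

Let $X\subseteq A$, and take $h=\one_X$ and $F=F_h=\theta_X$. Then $q_y(h)=d_A(y)F(y)(1-F(y))$. Hence $pq(h)/2\le2\Delta\beta(X)$, that is, $q(h)\le4D\beta(X)$. It follows that
\[\sum_{x\in A}|h(x)-PF(x)|\le\frac1D\sum_{y\in Q}\sum_{x\in A\cap\Gamma(y)}|h(x)-F(y)|=\frac{2q(h)}D\le8\beta(X).\]
A random variable $Z\in[0,1]$ with mean $a$ satisfies $\E|Z-a|\le2a(1-a)=2\Var Z+2\E[Z(1-Z)]$. Apply this to $F$ on each ball and use \eqref{eq:q} and $d_A\ge\Delta/2$. We get
\[\|\nabla F\|\le2\en(F)+2\sum_{y\in Q}F(y)(1-F(y))\le\frac{8q(h)}\Delta\le\frac{32\beta(X)}p.\]
This proves (c) with $K=40$.
\end{proof}

\section{Open Problems}

For two colours the optimal constants are now known, but Corollary \ref{cor}(ii) leaves three possible values in general. With three colours, exponentially many balls of radius $1$ typically miss a colour, and our method of correcting them with a single isometry breaks down.

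\begin{problem}
What is the optimal bi-Lipschitz constant for two random balanced $3$-colourings? Is it $2\lceil\alpha\rceil+2$ for $k=\lfloor n^\alpha\rfloor$ colours when $\alpha>0$ is not an integer?
\end{problem}

Theorem \ref{thm:upper} says nothing about sets whose density is smaller than every power of $1/n$. Bounded displacement is impossible for such sets, but this does not rule out a bounded Lipschitz constant. So the following part of Problem 3 in \cite{JS} is not settled here.

\begin{problem}
Let $A$ and $B$ be independent uniformly random subsets of $\{0,1\}^n$ of the same size $2^n/n^{\omega(1)}$. When is there, with high probability, an $O(1)$-bi-Lipschitz bijection of the cube taking $A$ to $B$?
\end{problem}

\end{document}
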